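# A short proof of the redundancy bounds for Markov sources of unbounded memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Hosseini and Santhanam bounded the minimax redundancy of binary Markov sources that have unbounded memory but satisfy a continuity condition. We give short, self-contained proofs of their lower and upper bounds, and sharpen both. The lower bound follows from a one-step recursion for the Bhattacharyya coefficient. The upper bound follows from the chain rule. Neither proof needs a concentration inequality. We also determine the exact order of the redundancy in their three examples, correcting two of the stated rates.

## 1. Setting and results

We write $\log$ for $\log_2$ and measure relative entropy $D$ in bits.

A *source* is a kernel $p(b\mid h)$, where $b\in\{0,1\}$ and $h$ is a left-infinite binary past. Let $\mathcal M^\ell$ be the set of sources that depend only on the last $\ell$ symbols of $h$. Given a positive function $\delta(k)\to0$, let $\mathcal M_\delta$ be the set of $p\in\bigcup_\ell\mathcal M^\ell$ such that

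$$
p(b\mid h)\le(1+\delta(k))\,p(b\mid h')\quad\text{whenever $h,h'$ agree in their last $k$ symbols.}\tag{1}
$$

This is the continuity condition of [1, 2], written for pasts instead of context-tree leaves. Whether it is imposed at $k=0$ makes no difference below. Put $\mathcal M_\delta^\ell=\mathcal M_\delta\cap\mathcal M^\ell$.

As is implicit in [1], we take $\delta$ nonincreasing. Replacing $\delta(k)$ by $\min_{j\le k}\delta(j)$ does not change the class.

A source $p$ and a past $h$ determine a law $P$ on $\{0,1\}^n$. The average and worst-case minimax redundancies of a class $\mathcal C$ are

$$
R_n(\mathcal C)=\inf_Q\sup_{p\in\mathcal C,\,h}D(P\|Q),\qquad
R_n^*(\mathcal C)=\inf_Q\sup_{p\in\mathcal C,\,h}\max_x\log\frac{P(x)}{Q(x)}.
$$

Here $Q$ ranges over laws on $\{0,1\}^n$, so the code does not know the past. Throughout, $\ell\ge1$ and $d=2^\ell$.

### Previous results

Assume $\delta(k)\le1/(4k)$. The main results of Wu, Hosseini and Santhanam [1] are the lower bound

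$$
\begin{aligned}
R_n(\mathcal M_\delta)\ge R_n(\mathcal M_\delta^\ell)
&\ge2^{\ell-1}\log n-2^\ell\Big(\log\frac1{\delta(\ell)}+\frac\ell2\Big)-2^{\ell-1}\big(\log(4\pi e\ell)+1\big)\\
&=\frac d2\log\frac{n\,\delta(\ell)^2}{8\pi e\,\ell\,d}
\end{aligned}\tag{L}
$$

and the upper bound

$$
R_n(\mathcal M_\delta)\le\frac d2\log n+n\delta(2\ell)+\sum_{k=\ell}^{2\ell}\Big(n\delta(k)^2+\sqrt{n2^k}\,\delta(k)\log n\Big)+\frac{2d^2-d}{n^2}.\tag{U}
$$

Their proofs take $n$ large and use five lemmas each.

- For (L), they bound the differential entropy of an estimation error. This requires controlling the number of visits to each state, which they do by blocking, stochastic domination and a Chernoff bound.
- For (U), they compare sample-dependent approximations of all orders from $\ell$ to $2\ell$, using an Azuma inequality at stopping times. The term $\frac d2\log n$ is the classical bound on $R_n^*(\mathcal M^\ell)$, which they quote.

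I know of no other proof of these results. The related lower bound for chains with a large state space [3] also goes through an estimator and its variance. A different infinite-memory model, with exogenous inputs, is treated in [4] by the van Trees inequality.

### What is new

**Theorem 1.** *For all $n,\ell\ge1$ with $\delta(\ell)\le1/(4\ell)$,*

$$
R_n(\mathcal M_\delta^\ell)\ge\frac d2\log\frac{n\,\delta(\ell)^2}{40\,d},\tag{a}
$$

$$
R_n(\mathcal M_\delta)\le R_n^*(\mathcal M^\ell)+n\,\delta(\ell)^2.\tag{b}
$$

Since $40<8\pi e$, part (a) implies (L) for all $n$ and $\ell$. It also removes the factor $\ell$ inside the logarithm.

Part (b), combined with the same classical bound, gives (U) with every error term except $n\delta(\ell)^2$ deleted. In Section 3 we also prove the classical bound. We keep track of an additive constant of at most two bits, present only for $\ell\le2$, which [1] omits.

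Sections 2 and 3 contain the whole proof. Section 4 is a supplement that gives matching rates for the examples of [1]. From now on, write $\varepsilon=\delta(\ell)$.

## 2. The lower bound

We may assume $n\ge20\ell$, since otherwise the right side of (a) is negative.

Let $\alpha=1/(2+\varepsilon)$ and $I=[\alpha,1-\alpha]$. Then $|I|=\alpha\varepsilon$ and $(1-\alpha)/\alpha=1+\varepsilon$. For $\theta\in I^d$, consider the source that emits 1 with probability $\theta_s$ after the context $s\in\{0,1\}^\ell$. It lies in $\mathcal M_\delta^\ell$: condition (1) is trivial for $k\ge\ell$, and it holds for $k<\ell$ because $\varepsilon\le\delta(k)$.

Start this source from the all-zero past $0^\infty$, and let $P_\theta(x)$ be the probability that its output begins with the word $x$. For $\theta,\eta\in I^d$ put

$$
W(x)=\sqrt{P_\theta(x)P_\eta(x)},\qquad A_t=A_t(\theta,\eta)=\sum_{|x|=t}W(x).
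$$

**Step 1: a good code forces $A_n$ to be large on average.** This is the cutoff-rate inequality [5]. Haussler and Opper [6] used bounds of this type for i.i.d. families.

Suppose that $D(P_\theta\|Q)\le r$ on $\{0,1\}^n$ for every $\theta$. By Jensen's inequality,

$$
\sum_x\sqrt{P_\theta(x)Q(x)}\ge2^{-r/2}.
$$

Let $\theta,\eta$ be independent and uniform on $I^d$. Averaging over $\theta$ and applying Cauchy–Schwarz gives

$$
2^{-r}\le\Big(\sum_x\sqrt{Q(x)}\;\mathbb E\sqrt{P_\theta(x)}\Big)^2\le\sum_x\Big(\mathbb E\sqrt{P_\theta(x)}\Big)^2=\mathbb E\,A_n(\theta,\eta).\tag{2}
$$

**Step 2: $A_t$ decays geometrically.** Fix $\theta,\eta$. If $0^\infty x$ ends in the context $s$, then $W(x0)+W(x1)=\beta_sW(x)$ (compare [7]), where

$$
\beta_s=\sqrt{\theta_s\eta_s}+\sqrt{(1-\eta_s)(1-\theta_s)}
\le\sqrt{(1+\theta_s-\eta_s)(1-\theta_s+\eta_s)}
\le1-\tfrac12(\theta_s-\eta_s)^2.
$$

The first inequality is Cauchy–Schwarz. In particular, $1=A_0\ge A_1\ge A_2\ge\cdots$.

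Every transition probability is at least $\alpha$, so $W(ys)\ge\alpha^\ell W(y)$ for every word $y$ and every $s\in\{0,1\}^\ell$. Hence, for $t\ge\ell$,

$$
A_t-A_{t+1}=\sum_{|y|=t-\ell}\ \sum_{|s|=\ell}W(ys)(1-\beta_s)
\ge\tfrac12\alpha^\ell\|\theta-\eta\|_2^2\,A_{t-\ell}
\ge\tfrac12\alpha^\ell\|\theta-\eta\|_2^2\,A_t.
$$

Iterating from $t=\ell$ to $t=n-1$ gives

$$
A_n\le e^{-\lambda\|\theta-\eta\|_2^2/2},\qquad\lambda=(n-\ell)\alpha^\ell.\tag{3}
$$

**Step 3: integrate.** By (2) and (3),

$$
2^{-r}\le(\alpha\varepsilon)^{-d}\int_{\mathbb R^d}e^{-\lambda\|z\|_2^2/2}\,\mathrm dz
=\left(\frac{2\pi(2+\varepsilon)^{\ell+2}}{(n-\ell)\varepsilon^2}\right)^{d/2}.
$$

Since $\varepsilon\le1/(4\ell)$,

$$
(2+\varepsilon)^{\ell+2}\le4d\,e^{(\ell+2)/(8\ell)}\le4d\,e^{3/8}<6d.
$$

Also $n-\ell\ge0.95n$ and $12\pi/0.95<40$. Therefore $2^{-r}\le\big(40d/(n\varepsilon^2)\big)^{d/2}$, which is (a). ∎

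## 3. The upper bound

We use the standard split into approximation error and coding cost (see, for example, [8]).

Given $p\in\mathcal M_\delta$, define $p'\in\mathcal M^\ell$ by $p'(b\mid h)=p(b\mid0^\infty s)$, where $s$ consists of the last $\ell$ symbols of $h$. By (1), for each $h$ we can write

$$
p(b\mid h)=(1+u_b)\,p'(b\mid h),\qquad|u_b|\le\varepsilon\le\tfrac14,\qquad\sum_bp'(b\mid h)\,u_b=0.
$$

For $|u|\le\frac14$, the function $(1+u)\ln(1+u)$ has second derivative at most $\frac43$, so it is at most $u+\frac23u^2$. Thus

$$
D\big(p(\cdot\mid h)\,\big\|\,p'(\cdot\mid h)\big)\le\frac{2\varepsilon^2}{3\ln2}\le\varepsilon^2.
$$

Start $p$ and $p'$ from the same past, and let $P,P'$ be the resulting laws. The chain rule gives $D(P\|P')\le n\varepsilon^2$. So for every $Q$,

$$
D(P\|Q)=D(P\|P')+\mathbb E_P\log\frac{P'(X)}{Q(X)}\le n\varepsilon^2+\max_x\log\frac{P'(x)}{Q(x)}.
$$

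Taking the supremum over sources and pasts, and then the infimum over $Q$, proves (b). ∎

### The classical fixed-order bound

The remaining ingredient of (U) is the bound that [1] quotes. It is due to Krichevsky and Trofimov [9] and, in explicit form, to Willems, Shtarkov and Tjalkens [10]. We include the usual proof.

**Lemma 2.** *For $n\ge2$, we have $R_n^*(\mathcal M^\ell)\le\frac d2\log n+\kappa_\ell$, where $\kappa_1=\kappa_2=2$ and $\kappa_\ell=0$ for $\ell\ge3$.*

*Proof.* If $n<d$, then $d\ge4$, and the uniform code gives $R_n^*\le n\le\frac d2\log n$. So let $n\ge d$.

After $i$ ones and $j$ zeros, with $m=i+j$, the add-half rule assigns probability $(i+\frac12)/(m+1)$ to a one. Let $\rho(i,j)$ be the maximum Bernoulli likelihood $i^ij^j/m^m$ of such a string, divided by its add-half probability. For $m\ge1$,

$$
\frac{\rho(i+1,j)}{\rho(i,j)}=\frac{f(i)}{f(m)}\cdot\frac{m+1}{m+\frac12}\le\sqrt{\frac{m+1}m},
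\qquad f(u)=\frac{(u+1)^{u+1}}{u^u(u+\frac12)},
$$

because $(\ln f)'(u)=\ln(1+1/u)-1/(u+\frac12)\ge0$. Since $\rho$ is symmetric and $\rho(1,0)=2$, we get $\rho(i,j)\le\sqrt{4m}$.

Let $Q$ be uniform on the first $\ell$ symbols, and thereafter apply the add-half rule separately in each context. If the context $s$ is used $m_s$ times, then for every order-$\ell$ source and every past,

$$
\log\frac{P(x)}{Q(x)}\le\ell+\frac12\sum_{s:\,m_s\ge1}\log(4m_s)\le\ell+\frac d2\log\frac{4n}d.
$$

For the last step, sum the tangent bound $\ln(4m)\le\ln(4n/d)-1+md/n$, whose right side is positive at $m=0$. The result equals $\frac d2\log n+\ell-2^{\ell-1}(\ell-2)$, which is at most $\frac d2\log n+\kappa_\ell$. ∎

**Deduction of (U).** For $n=1$, (U) is trivial because $R_1\le1$. For $n\ge2$, part (b) and Lemma 2 give

$$
R_n(\mathcal M_\delta)\le\frac d2\log n+n\,\delta(\ell)^2+\kappa_\ell.\tag{4}
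$$

For $\ell\ge3$, this implies (U) for every $n$. For $\ell\le2$, the unused term $n\delta(2\ell)$ of (U) absorbs $\kappa_\ell$ once $n\ge2/\delta(4)$. From that point on, (U) holds verbatim for all $\ell$ simultaneously.

For $\ell\le2$ and smaller $n$, we claim (U) only up to these two bits. They come solely from the fixed-order bound, which [1] quotes without an additive constant, and only for $\ell>1$. Wherever the bound holds in that quoted form, (b) gives (U) exactly.

## 4. Supplement: matching rates

**Theorem 3.** *For fixed $c$ and $n\to\infty$, the redundancy has the following order.*

| Case | $\delta(k)$ | $R_n(\mathcal M_\delta)$ |
|---|---|---|
| (i) | $k^{-c}$, $c>1$ | $\Theta(n/\log^{2c}n)$ |
| (ii) | $2^{-ck}$, $c>0$ | $\Theta(n^{1/(2c+1)})$ |
| (iii) | $2^{-2^{ck}}$, $c>0$ | $\Theta(\log^{1+1/c}n)$ |

Case (iii) agrees with [1]. In cases (i) and (ii), Corollary 2 of [1] states lower bounds that are larger by a factor $\log n$. Those statements do not follow from (L): at the values of $\ell$ chosen there, $n\delta(\ell)^2/d$ is bounded, so the right side of (L) is eventually negative. Theorem 3 shows that they are false. It also improves the upper bound $O(n^{1/(2c+1)}\log n)$ of [1] in case (ii).

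*Proof.* Every choice of $\ell$ below tends to infinity with $n$, so $\delta(\ell)\le1/(4\ell)$ holds eventually.

*Lower bounds.* In (i) and (ii), take the largest $\ell$ with $n\delta(\ell)^2\ge80d$. Then (a) gives $R_n\ge d/2$, and maximality gives $160d>n\delta(\ell+1)^2$. In (i) we have $\ell+1\le\log n$, so $d>n/(160\log^{2c}n)$. In (ii) we get $(2d)^{2c+1}>n/80$.

In (iii), take the largest $\ell$ with $d^c\le\frac14\log n$. Then $d=\Theta(\log^{1/c}n)$ and $n\delta(\ell)^2\ge\sqrt n$, so (a) gives the claim.

*Upper bounds in (i) and (iii).* Apply (4). In (i) take $\ell=\lceil\frac12\log n\rceil$. In (iii) take the least $\ell$ with $d^c\ge\log n$.

*Upper bound in (ii).* Take $\ell=\lceil(\log n)/(2c+1)\rceil$, so that $n\varepsilon^2\le d=O(n^{1/(2c+1)})$. Inequality (4) already gives $O(d\log n)$. We remove the logarithm by a covering argument in the style of Kolmogorov and Tikhomirov [11].

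Write $p(1\mid h)=\sin^2\varphi(h)$ with $\varphi(h)\in[0,\pi/2]$. If $h,h'$ agree in their last $k\ge1$ symbols, then

$$
|\varphi(h)-\varphi(h')|\le\delta(k).
$$

Indeed, by (1), either the two angles are the same endpoint, or $\ln\tan\varphi$ changes by at most $\ln(1+\delta(k))$. The derivative of $\ln\tan$ is at least 2.

Let $G=\varepsilon\mathbb Z\cap[\varepsilon,\pi/2-\varepsilon]$. For $1\le|w|\le\ell$, let $\psi_w$ be the point of $G$ nearest to $\varphi(0^\infty w)$, with ties broken downward. The rounding error is at most $2\varepsilon$. For $|w|=k<\ell$ we therefore have

$$
\psi_{0w}=\psi_w,\qquad|\psi_{1w}-\psi_w|\le\delta(k)+4\varepsilon.
$$

Given $\psi_w$, this leaves at most $2\delta(k)/\varepsilon+9\le2^{4+c(\ell-k)}$ choices for $\psi_{1w}$. Each of $\psi_0,\psi_1$ has at most $2/\varepsilon$ choices. So the number $N$ of arrays $(\psi_s)_{|s|=\ell}$ arising from sources in $\mathcal M_\delta$ satisfies

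$$
\log N\le2(1+c\ell)+\sum_{k=1}^{\ell-1}2^k\big(4+c(\ell-k)\big)=O(d).
$$

Each array defines an order-$\ell$ source with transition probabilities $\sin^2\psi_s$. Let $Q$ be the uniform mixture of the $Nd$ laws given by these sources and their $d$ initial contexts.

Suppose $h$ ends in $s$, and write $\varphi=\varphi(h)$ and $\psi=\psi_s$. Then $|\varphi-\psi|\le3\varepsilon$ and $\sin2\psi\ge\varepsilon$, so $|\sin(\varphi+\psi)|\le4\sin2\psi$. The $\chi^2$-divergence of the true transition law from the rounded one is therefore

$$
\frac{(\sin^2\varphi-\sin^2\psi)^2}{\sin^2\psi\,\cos^2\psi}
=\frac{4\sin^2(\varphi-\psi)\sin^2(\varphi+\psi)}{\sin^22\psi}\le576\,\varepsilon^2.
$$

The inequality $D\le\chi^2\log e$ and the chain rule now give, for every source in $\mathcal M_\delta$ and every past,

$$
D(P\|Q)\le\log(Nd)+576\,n\varepsilon^2\log e=O(d).\qquad\blacksquare
$$
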